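\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bN}{{\bf N}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf The decay of the pressure dilatation cospectrum\\[4pt] in compressible turbulence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Turbulence in astrophysical gases is compressible, so its kinetic energy can be exchanged with internal energy at any scale. The cascade is nevertheless conservative if the pressure dilatation cospectrum decays faster than $k^{-1}$. This decay has so far been measured or assumed. We derive it from the equations of motion. We consider bounded flows without vacuum whose structure functions, taken between shock fronts, have exponents $\zeta_3\le1$ and $\zeta_4\le4\zeta_3/3$. If $\beta=(3\zeta_3+\zeta_4)/4>1$, we prove that the cospectrum, averaged over time and over a smooth wavenumber band, is $O(k^{-\beta})$. This covers Kolmogorov scaling, intermittent scaling with $\zeta_3=1<\zeta_4$, and H\"older exponents above $4/13$. The bound is uniform in Reynolds number. It allows any Mach number, a general equation of state, strong shocks, and forced or decaying flow. It follows that large-scale pressure dilatation and the kinetic energy flux both reach filter-independent plateaus at a power-law rate.
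\end{abstract}

\noindent{\bf Key Words:} hydrodynamics --- methods: analytical --- shock waves --- turbulence.

\section{Introduction}

Density fluctuations in the interstellar medium follow a nearly Kolmogorov spectrum over many decades (\cite{Armstrong}). Such spectra are usually read as the signature of an energy cascade. In a compressible gas that reading needs justification, because pressure dilatation, $-P\nabla\cdot\bu$, may add or remove kinetic energy at every step of the cascade. Aluie \cite{Aluie11} showed that the mean cascade is conservative if the cospectrum of pressure and dilatation decays faster than $k^{-1}$. Aluie, Li \& Li \cite{ALL} then measured slopes of $-1.88$ and $-1.61$ in two subsonic simulations. Later simulations, including supersonic ones, support the same picture (e.g.\ \cite{Wang13,Wang18,Tiwari}).

In the theory, the decay has remained a hypothesis. Drivas \& Eyink \cite{DE,ED} extended Onsager's analysis to compressible flow. Their kinetic energy balance (\cite{DE}, Theorem 1) assumes that either the energy flux or large-scale pressure dilatation converges as the filter scale vanishes. They prove convergence when the fields are smoother than Onsager's exponent $1/3$, but the flux then vanishes (see also \cite{FGSW}). Limits have also been computed for planar shocks (\cite{ED}) and, for the total energy defect, in barotropic flows of bounded variation (\cite{Inversi}). None of these results gives convergence of pressure dilatation in a flow with Kolmogorov scaling.

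In this Letter we prove the decay for such flows, with or without shocks. The reason for it is dynamical. Between shocks, sufficiently small eddies are subsonic relative to their surroundings, whatever the overall Mach number. We show that their contribution to pressure dilatation is a time derivative through third order in their amplitude. It therefore averages out, even though the energy flux, which is also of third order, need not.

The proof draws on the commutator and locality estimates of \cite{CET,Eyink05}, and on the division into sound, vorticity and entropy modes of \cite{Chu}. It also uses the method of normal forms (\cite{Shatah}), which is related to the averaging of sound waves at low Mach number (\cite{Schochet}). To our knowledge, the cancellation in Lemma \ref{lem:nf} and its use for rough flows at finite Mach number are new.

Section \ref{sec:flows} specifies the flows and Section \ref{sec:cg} sets up the coarse-graining. Section \ref{sec:pd} states the bound and derives the conservative cascade from it. The bound is proved between shocks in Section \ref{sec:results} and across them in Section \ref{sec:shocks}. Section \ref{sec:end} discusses its limits.

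\section{Flows and assumptions}\label{sec:flows}

We work in outer-scale units on the periodic box $[0,2\pi)^3$, for $0<t<T$. Brackets $\langle\dots\rangle$ denote the space-time average, $\|X\|_n=\langle|X|^n\rangle^{1/n}$, and $\delta_\by X=X(\bx+\by)-X(\bx)$. The conserved densities $U=(\rho,\rho\bu,E)$ satisfy, in the sense of distributions,
\be
\partial_tU+\nabla\cdot[\mathcal F(U)+\mathcal D]=\mathcal B,\qquad
\mathcal F=\big(\rho\bu,\ \rho\bu\bu+P{\bf I},\ (E+P)\bu\big).
\label{eom}\ee
Here $\mathcal D$ is the molecular flux, and $\mathcal B$ contains the stirring force $\rho{\bf F}$ and any heating or cooling. Neither has a mass component. For an isothermal or other barotropic fluid the energy equation is omitted.

\medskip\noindent{\bf Assumption 1.} The values of $U$ lie in a compact convex set, near which $\rho>0$, $P$ is a smooth function of $U$, and the squared sound speed is positive. For some $C_0$ and some $0\le\ell_\mu<1$,
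\[
|\mathcal B|+|\mathcal D|\le C_0,\qquad \|\mathcal D\|_2\le C_0\,\ell_\mu^{2/3}.
\]

Navier--Stokes flows with bounded mean entropy production and fixed Prandtl number have $\|\mathcal D\|_2=O(Re^{-1/2})$. Thus $\ell_\mu\sim Re^{-3/4}$ is the Kolmogorov scale. Euler flows have $\ell_\mu=0$.

Shocks, contact discontinuities and vortex sheets are represented by a closed space-time set $\cS$ of \emph{fronts}, which may be empty. Its closed $r$-neighborhood in space-time is $\cS_r$. A spatial segment is \emph{cut} if it meets $\cS$.

\medskip\noindent{\bf Assumption 2.} For $r\ge\ell_\mu$ and $|\by|,|\by'|\le r$,
\begin{align}
\big\langle|\delta_\by U|^n\,{\bf 1}\{[\bx,\bx+\by]\text{ is not cut}\}\big\rangle&\le C_0r^{\zeta_n},\quad n=3,4,\label{sf}\\
\langle{\bf 1}_{\cS_r}\rangle&\le C_0r,\label{area}\\
\big\langle{\bf 1}\{\text{all sides of the triangle }\bx,\bx+\by,\bx+\by'\text{ are cut}\}\big\rangle&\le C_0r^{\beta},\label{junction}
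\end{align}
where
\be
\zeta_3\le1,\qquad \zeta_4\le\tfrac43\zeta_3,\qquad \beta\equiv\tfrac14(3\zeta_3+\zeta_4)>1.
\label{exponents}\ee

Condition (\ref{area}) says that the fronts have finite area. A plane cuts only two sides of a generic triangle, so (\ref{junction}) limits their folds and junctions. Since (\ref{sf}) is an upper bound, smoother flows are included by lowering the exponents. We write $\sigma_n=\zeta_n/n$ and $\alpha=\beta-1$. From (\ref{exponents}),
\be
\tfrac14<\sigma_4\le\sigma_3\le\tfrac13,\qquad \sigma_3>\tfrac4{13},\qquad 0<\alpha\le\tfrac1{12}.
\label{ranges}\ee

Kolmogorov scaling gives $\beta=13/12$, and the intermittent exponents of \cite{SL} give $\beta\approx1.07$. H\"older continuous flows qualify, with $\cS$ empty, if their exponent exceeds $4/13$. These include non-conservative Euler solutions constructed by Mao \& Qu \cite{MaoQu}.

The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $C_0$, the exponents, the set of states, the equation of state and the filters. They never depend on $\ell$, $\ell_\mu$ or $T$.

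\section{Coarse-graining the dynamics}\label{sec:cg}

Let $G\ge0$ be a radial Schwartz function of unit integral, such as a Gaussian, and $G_\ell=\ell^{-3}G(\cdot/\ell)$. Set $\overline X=G_\ell*X$ and $\widetilde X=\overline{\rho X}/\overline\rho$. The filtered mass and momentum equations give the budget (\cite{Aluie11,Aluie13})
\be
\partial_t\big(\tfrac12\overline\rho|\widetilde\bu|^2\big)+\nabla\cdot{\bf J}_\ell
=-\Pi_\ell-\Lambda_\ell+\overline P\,\nabla\cdot\overline\bu
+\widetilde\bu\cdot\big(\overline{\rho{\bf F}}-\nabla\cdot\overline{\mathcal D^u}\big),
\label{budget}\ee
where $\mathcal D^u$ is the momentum part of $\mathcal D$. With $\widetilde\tau=\widetilde{\bu\bu}-\widetilde\bu\widetilde\bu$,
\[
\Pi_\ell=-\overline\rho\,\widetilde\tau:\nabla\widetilde\bu,\qquad
\Lambda_\ell=(\widetilde\bu-\overline\bu)\cdot\nabla\overline P,\qquad
{\bf J}_\ell=\tfrac12\overline\rho|\widetilde\bu|^2\widetilde\bu+\overline P\overline\bu+\overline\rho\,\widetilde\tau\cdot\widetilde\bu .
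\]
The kinetic energy flux through scale $\ell$ is $\Pi_\ell+\Lambda_\ell$.

\subsection{Estimates on the resolved fields}

The proof uses an auxiliary kernel $M\ge0$, which is smooth, radial, normalized, and supported in the unit ball. For $\ell_\mu\le r\le1$ let $U_r=M_r*U$. This field is smooth in space and Lipschitz in time.

Let $V=(\bu,P,v)$, with $v=1/\rho$, and define $V_r=(\bu_r,P_r,v_r)=V(U_r)$. The sound speed of the state $U_r$ is $c_r$. Filtering (\ref{eom}) and applying the chain rule gives
\be
(\partial_t+\bu_r\cdot\nabla)V_r+\big(v_r\nabla P_r,\ \rho_rc_r^2\nabla\cdot\bu_r,\ -v_r\nabla\cdot\bu_r\big)=Z_r,
\label{prim}\ee
where
\[
Z_r=\frac{\partial V}{\partial U}(U_r)\,(M_r*\mathcal B-\nabla\cdot\tau_r),\qquad
\tau_r=M_r*[\mathcal F(U)+\mathcal D]-\mathcal F(U_r).
\]

A cut segment of length at most $r$ starts in $\cS_r$. Hence (\ref{sf}) and (\ref{area}) give $\|\delta_\by U\|_3\lesssim r^{\sigma_3}$ and $\|\delta_\by U\|_4\lesssim r^{1/4}$ for $|\by|\le r$. Assumption 1 gives $\|\mathcal D\|_2\lesssim r^{2/3}$ and $\|\mathcal D\|_4\lesssim r^{1/3}$.

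The fields $U_r-U$, $r\nabla U_r$ and $r^2\nabla^2U_r$ are weighted averages of increments of $U$. Apart from the terms in $\mathcal D$ and $\mathcal B$, $r\partial_tU_r$ is such an average of increments of $\mathcal F(U)$. Taylor expansion of $\mathcal F$ about $U_r(\bx)$ shows that the inviscid parts of $\tau_r$ and $r\nabla\tau_r$ are averages of terms $O(|U(\bx+\by)-U_r(\bx)|^2)$. Therefore
\begin{gather}
\|U_r-U\|_3+r\|\nabla U_r\|_3+r^2\|\nabla^2U_r\|_3\lesssim r^{\sigma_3},\qquad
\|\tau_r\|_{3/2}\lesssim r^{2\sigma_3},\label{e3}\\
\|U_r-U\|_4^*+r\|\nabla U_r\|_4^*\lesssim r^{\sigma_4},\qquad
\|\tau_r\|_2^*+r\|\nabla\tau_r\|_2^*\lesssim r^{2\sigma_4},\label{e4}\\
\|\partial U_r\|_4\lesssim r^{-3/4},\qquad |\nabla^jU_r|+r|\nabla^jZ_r|\lesssim r^{-j}\quad(j\ge0).\label{eall}
\end{gather}
A star means that the integrand is restricted to the complement of $\cS_r$, and $\partial$ is any first derivative in space or time.

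\section{The cospectrum and the cascade}\label{sec:pd}

Let $\varphi(\bx,t)$ be a Lipschitz weight with $|\varphi|,|\partial\varphi|\le1$ that vanishes at $t=0$ and $t=T$. The choice $\varphi=\min(1,t,T-t)$ with large $T$ gives long-time averages. Other choices select a stage of a decaying flow or a region of space.

Let $g(\xi)$ be real, smooth, radial and supported in $\frac12\le|\xi|\le2$. Let $g_\ell$ be the band-pass filter with Fourier multiplier $g(\ell\bk)$. Our main result is the following.

\begin{theorem}\label{th:main}
Under Assumptions 1 and 2, for $\ell_\mu^{7/8}\le\ell\le1$,
\be
\big|\langle\varphi\,P\,g_\ell\nabla\cdot\bu\rangle\big|\le C\,\|g\|_{C^J}\,\ell^{\,\beta-1}.
\label{main}\ee
The constants $C$ and $J$ are independent of $g$, $\varphi$, $\ell$, $\ell_\mu$ and $T$.
\end{theorem}

To compare with \cite{ALL}, take $\varphi=\varphi(t)$. Let $E^{PD}(k)$ be the $\varphi$-weighted time average of $-\sum\hat P(\bk)\widehat{\nabla\cdot\bu}(-\bk)$, summed over the unit shell around $|\bk|=k$. Rounding $|\bk|$ to $k$ in $g(\bk/K)$ costs $O(K^{-2\sigma_3})$, by the Cauchy--Schwarz inequality. Thus
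\be
\Big|\frac1K\sum_kg(k/K)\,E^{PD}(k)\Big|\lesssim K^{-\beta},\qquad 1\le K\le\ell_\mu^{-7/8}.
\label{cospec}\ee
In particular, an asymptotic power-law cospectrum of one sign must be at least as steep as $k^{-\beta}$.

Regularity alone cannot give (\ref{cospec}). The fields $P=P_0+\sum_j2^{-j/3}\cos2^jx_1$ and $u_1=-\sum_j2^{-j/3}\sin2^jx_1$ have H\"older exponent $1/3$, yet their band-averaged cospectrum is of order $K^{-2/3}$.

The band average is all that a conservative cascade requires. Define $PD(\ell)=-\langle\varphi\,\overline P_\ell\nabla\cdot\overline\bu_\ell\rangle$.

\begin{theorem}\label{th:cascade}
Under Assumptions 1 and 2 there is a number $\theta_\varphi$, independent of $\ell$ and of $G$, such that for $\ell_\mu^{6/7}\le\ell\le1$,
\begin{align}
PD(\ell)&=\theta_\varphi+O(\ell^\alpha),\label{plateau}\\
\langle\varphi(\Pi_\ell+\Lambda_\ell)\rangle&=
\big\langle\varphi\rho\bu\cdot{\bf F}+\tfrac12\rho|\bu|^2\partial_t\varphi+(\tfrac12\rho|\bu|^2+P)\bu\cdot\nabla\varphi\big\rangle-\theta_\varphi+O(\ell^\alpha).\label{flux}
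\end{align}
\end{theorem}

\begin{proof}[Proof, given Theorem \ref{th:main}]
Commuting $\varphi$ with the filter costs $O(\ell\|\nabla\overline\bu\|_1)$, so
\[
PD(\ell)=-\langle\varphi P\,G_\ell*G_\ell*\nabla\cdot\bu\rangle+O(\ell^{\sigma_3}).
\]
Take a second kernel $G'$ and a scale $\ell'$ with $\ell_\mu^{6/7}\le\ell'\le\ell$. Split the multiplier $\hat G(\ell\bk)^2-\hat G'(\ell'\bk)^2$ smoothly into bands $|\bk|\sim1/r$, with $r=1,\frac12,\frac14,\dots$. After rescaling, a band has $C^J$ norm $O(\ell/r)$ if $r>\ell$, and $O(1)$ if $r\le\ell$. By (\ref{main}), the bands with $r\ge\ell_\mu^{7/8}$ sum to $O(\ell^\alpha)$.

The remaining bands have $r/\ell'\le r^{1/49}$. Their norms are $O((r/\ell')^j)$ for every $j$, so the trivial bound, $1/r$ times the norm, suffices for them. The two values of $PD$ thus differ by $O(\ell^\alpha)$. Take for $\theta_\varphi$ the Gaussian value at $\ell'=\ell_\mu^{6/7}$, or its limit as $\ell'\to0$ if $\ell_\mu=0$. This proves (\ref{plateau}).

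Now average (\ref{budget}) against $\varphi$. The energy, transport and forcing terms differ from their unfiltered values by $O(\ell^{\sigma_3})$. For the forcing term, this is seen by moving the filter onto $\varphi\widetilde\bu$. The viscous term is $O(\ell^{\sigma_3-1}\ell_\mu^{2/3})=O(\ell^{\sigma_3-2/9})$, and $\sigma_3-\frac29>\frac1{12}$. This proves (\ref{flux}).
\end{proof}

For Euler flows, $\overline P\,\nabla\cdot\overline\bu$ and $\Pi_\ell+\Lambda_\ell$ therefore converge as distributions, to limits that do not depend on the filter. For radial spatial filters, this is the property that had to be assumed in \cite{DE}.

\section{Results between the fronts}\label{sec:results}

Theorem \ref{th:main} is trivial for $\ell$ bounded below, so let $\ell$ be small, and normalize $\|g\|_{C^J}=1$. Fix a smooth radial $g_0$, equal to one for $\frac12\le|\xi|\le2$ and supported in $\frac14\le|\xi|\le4$. Since $4g=(g+g_0)^2-(g-g_0)^2$, it suffices to treat multipliers $f^2$, with $f$ real, radial and supported in this larger annulus. We also write $f$ for the operator $f_\ell$. All estimates use only finitely many derivatives of $f$.

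\subsection{Isolating the scales near $\ell$}

We introduce a smaller and a larger scale,
\[
\lambda=\kappa^{5/3}\ell,\qquad L=\kappa^{-3/2}\ell,\qquad \kappa=\ell^{(\zeta_4-\zeta_3)/4}.
\]
Since $\kappa\ge\ell^{1/12}$, we have $\lambda\ge\ell^{8/7}\ge\ell_\mu$ and $L\le\ell^{7/8}$. The ratio $\ell/L$ is a positive power of $\ell$, so terms carrying an arbitrarily high power of it are negligible.

Table \ref{tab} lists the other errors that will arise. Put $\eta=\ell^{(\zeta_4-1)/4}$. Then $\eta\ge\kappa$ and $\ell^\alpha=\kappa\ell^{\zeta_3-1}=\eta^4\kappa^{-3}$. Hence every entry of the table is at most $\ell^\alpha$. So is $\ell^{\sigma_3}$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|llll|}
\hline
Error & Origin & Equals & At most\\
\hline
$\ve_1=\ell^{2\sigma_3}L^{\sigma_3-1}$ & scales above $L$ & $\ell^{\zeta_3-1}\kappa^{3(1-\sigma_3)/2}$ & $\kappa\ell^{\zeta_3-1}$\\
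$\ve_2=\ell^{\sigma_3-1}\lambda^{2\sigma_3}$ & scales below $\lambda$ & $\ell^{\zeta_3-1}\kappa^{10\sigma_3/3}$ & $\kappa\ell^{\zeta_3-1}$\\
$\ve_3=L^{3\sigma_4}\lambda^{\sigma_4-1}$ & quartic terms & $\eta^4\kappa^{-(10+17\sigma_4)/6}$ & $\eta^4\kappa^{-3}$\\
$\ve_4=\ell^{\sigma_4}L^{\sigma_4+1/4}\lambda^{\sigma_4-1}$ & cutoff, weights & $\eta^3\kappa^{-(49-4\sigma_4)/24}$ & $\eta^3\kappa^{-2}$\\
$\ve_5=\ell^{2\sigma_4-1}L^{1/2}$ & near fronts & $\eta^2\kappa^{-3/4}$ & $\eta^2\kappa^{-1}$\\
$\ve_6=\ell^{\sigma_4-1/4}$ & across fronts & $\eta$ & $\eta$\\
\hline
\end{tabular}
\caption{Error terms. The last column follows from (\ref{ranges}).}\label{tab}
\end{table}

Let $\chi$ be the indicator of the complement of $\cS_{3L}$, mollified in space-time at scale $L$. It vanishes on $\cS_{2L}$ and equals one outside $\cS_{4L}$. By (\ref{area}),
\be
\|\partial\chi\|_n+L\|\nabla\partial\chi\|_n\lesssim L^{1/n-1}.
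\label{chi}\ee
The starred estimates (\ref{e4}) apply on the support of $\chi$ for all $\lambda\le r\le L$.

Write $U'=U_\lambda-U_L$ and $V'=(\bu',P',v')=V_\lambda-V_L$. Split $V'=(V_\lambda-V_\ell)+(V_\ell-V_L)$. After multiplying by $\chi$, or by any coefficient $\gamma$, bound the increment of the first piece by its size and that of the second by its gradient. This gives
\be
\begin{aligned}
\|\delta_\by(\chi V')\|_n&\lesssim\ell^{\sigma_n}(1+|\by|/\ell),\qquad n=3,4,\\
\|\delta_\by(\gamma V')\|_{3/2}&\lesssim(\|\gamma\|_3+L\|\nabla\gamma\|_3)\,\ell^{\sigma_3}(1+|\by|/\ell).
\end{aligned}
\label{incr}\ee
A band-pass kernel has zero mean and decays rapidly beyond $\ell$. The band-passed fields therefore obey the same bounds without the factor $1+|\by|/\ell$.

Set $\bw=\chi\bu'$ and $q=\chi P'$. The rest of this section proves
\be
\langle\varphi\,fq\;\nabla\cdot f\bw\rangle=O(\ell^\alpha).
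\label{bulk}\ee

\subsection{Sound, vorticity and entropy modes}

Let $c=c_L$ and $D_t=\partial_t+\bu_L\cdot\nabla$. Let $\mathbb Q=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto gradients, which is bounded on $L^2$ and $L^4$. Define
\[
\ba=\mathbb Q\bw,\qquad \bb=\bw-\ba,\qquad p=v_Lq/c,\qquad s=-\chi c\,v'/v_L-p .
\]
The pair $(\ba,p)$ is sound, $\bb$ is vortical, and $s$ is the entropy mode. By (\ref{e4}) and (\ref{eall}), $W=(\ba,\bb,p,s)$ satisfies
\be
\|W\|_4\lesssim L^{\sigma_4},\qquad\|\nabla W\|_4\lesssim\lambda^{\sigma_4-1}.
\label{W}\ee
We claim that it nearly obeys linear acoustics. With $\mathcal LW=(-\nabla p,\,0,\,-\nabla\cdot\ba,\,0)$,
\be
\|D_tW-c\mathcal LW\|_2\lesssim L^{\sigma_4}\big(\lambda^{\sigma_4-1}+L^{-3/4}\big).
\label{lin}\ee
Indeed, subtracting (\ref{prim}) at scale $L$ from (\ref{prim}) at scale $\lambda$ gives
\[
D_tV'+\big(v_L\nabla P',\ \rho_Lc^2\nabla\cdot\bu',\ -v_L\nabla\cdot\bu'\big)=O(|U'||\nabla U_\lambda|)+Z_\lambda-Z_L .
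\]
On the support of $\chi$, the right side has $L^2$ norm $O(L^{\sigma_4}\lambda^{\sigma_4-1})$. Moving $\chi$ and the functions of $U_L$ inside the derivatives adds $O(|U'|(|\partial\chi|+|\partial U_L|))$ there, with norm $O(L^{\sigma_4-3/4})$. This proves the claimed bound for $p$, for $s$, and for $D_t\bw+c\nabla p$.

To separate $\ba$ from $\bb$, note that up to terms $O(|\nabla U_L||W|)$,
\[
\bu_L\cdot\nabla\ba+c\nabla p=\nabla(\bu_L\cdot\ba+cp),\qquad
\bu_L\cdot\nabla\bb=\partial_j(u_{L,j}\bb-b_j\bu_L).
\]
The first right side is a gradient and the second is divergence-free. Applying $\mathbb Q$ and $1-\mathbb Q$ completes the proof of (\ref{lin}).

\subsection{Pressure dilatation as a cubic term}

Keeping the quadratic terms, the equation for $\bw$ reads exactly
\be
D_t\bw+v_L\nabla q=\bN+{\bf R}_1+{\bf R}_2+\chi(Z^u_\lambda-Z^u_L),
\label{weq}\ee
where $Z^u$ is the velocity part of $Z$ and
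\begin{align*}
\bN&=-\bw\cdot\nabla\bw+(p+s)\nabla p,\\
{\bf R}_1&=\bu'D_t\chi+v_LP'\nabla\chi-\chi\bu'\cdot\nabla\bu_L-\chi v'\nabla P_L,\\
{\bf R}_2&=-\chi(\bu'\cdot\nabla\bu'+v'\nabla P')-\bN .
\end{align*}
Let $H=f\mathbb Q$, a symmetric band-pass operator, and let $\psi=\varphi\rho_L$. Apply $H$ to (\ref{weq}), multiply by $\psi H\bw$, and average. By (\ref{incr}), $\|H\bw\|_n\lesssim\ell^{\sigma_n}$ for $n=3,4$. We take the terms in turn.

(i) Let $\Gamma$ be the kernel of $H$. For a component $\gamma$ of $V_L$ and a component $X$ of $(\bw,q)$,
\[
H(\gamma\partial_iX)-\gamma H\partial_iX=-\int\partial_{y_i}\big[\Gamma(\by)\,\delta_\by\gamma\big]\,\delta_\by X\,d\by .
\]
This has $L^{3/2}$ norm $O(L^{\sigma_3-1}\ell^{\sigma_3})$. At a cost $O(\ve_1)$, the left side thus contributes
\[
\tfrac12\langle\psi D_t|H\bw|^2\rangle+\langle\varphi H\bw\cdot\nabla fq\rangle
=-\langle\varphi\,fq\,\nabla\cdot f\bw\rangle+O(\ell^{2\sigma_3}).
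\]
Here we integrated by parts and used $\partial_t\rho_L+\nabla\cdot(\rho_L\bu_L)=0$.

(ii) ${\bf R}_1$ is a sum of terms $\gamma V'$ with $\|\gamma\|_3+L\|\nabla\gamma\|_3\lesssim L^{\sigma_3-1}$, by (\ref{e3}) and (\ref{chi}). By (\ref{incr}) it contributes $O(\ve_1)$.

(iii) The definitions of $p$ and $s$ give
\[
|{\bf R}_2|\lesssim\chi(1-\chi)|U'||\nabla V'|+\chi|U'|^2(|\nabla\chi|+|\nabla U_L|).
\]
Since $\|1-\chi\|_4\lesssim L^{1/4}$, we have $\|{\bf R}_2\|_{4/3}\lesssim L^{\sigma_4+1/4}\lambda^{\sigma_4-1}$. The contribution is $O(\ve_4)$.

(iv) $H(\chi Z^u_L)$ is negligible, since $\chi Z_L$ is smooth at scale $L$ by (\ref{eall}). The product rule gives
\[
\chi Z_\lambda=\nabla\cdot O(|\tau_\lambda|)+O(|\tau_\lambda|/L)+O(\chi|\nabla U_\lambda||\tau_\lambda|)+O(1).
\]
These four terms contribute $O(\ve_2)$, $O(\ve_2)$, $O(\ve_3)$ and $O(\ell^{\sigma_3})$.

(v) In $\langle\psi H\bw\cdot H\bN\rangle$, transpose $H$ and commute it with $\psi$. The error is of order $\ell\|\nabla\psi\|_4\|H\bw\|_4\|\bN\|_2\lesssim\ve_4$.

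Since $H^2\bw=f^2\ba$, we have shown that
\be
-\langle\varphi\,fq\;\nabla\cdot f\bw\rangle=\langle\psi\,f^2\ba\cdot\bN\rangle+O(\ell^\alpha).
\label{cubic}\ee

\subsection{Cancellation of the cubic term}

By power counting, the cubic term in (\ref{cubic}) is as large as the energy flux. It is small only because it is a time derivative under linear acoustics. A dot will denote the derivative defined by $\dot W=\mathcal LW$ and the product rule.

Call $\cC(\bx)$ a \emph{local cubic form} if it is a finite sum of terms
\[
\int W_i(\bx+\ell\by_1)\,W_j(\bx+\ell\by_2)\,W_k(\bx+\ell\by_3)\,d\nu,\qquad
\int\big(1+|\by_1|+|\by_2|+|\by_3|\big)\,d|\nu|\lesssim1,
\]
with measures $\nu$ that depend only on $f$. H\"older's inequality gives $\|\cC\|_{4/3}\lesssim\|W\|_4^3$.

\begin{lemma}\label{lem:nf}
There is a local cubic form $\cC$ such that, whenever $\ba$ is a gradient and $\nabla\cdot\bb=0$,
\be
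\big|\langle\psi\,(f^2\ba\cdot\bN-\dot\cC)\rangle\big|\lesssim\|\nabla\psi\|_4\|W\|_4^3 .
\label{nf}\ee
\end{lemma}

\begin{proof}
Rescale so that $\ell=1$; the size of the box plays no role. Write $\simeq$ for equality up to terms that obey the bound (\ref{nf}). The divergence of a local cubic form is such a term.

Let $h=f^2$ and $\ba=\nabla\phi$, so that $\dot\phi=-p$ and $\dot p=-\Delta\phi$. With $Q=|\ba|^2-p^2$,
\[
h\ba\cdot\bN=
\underbrace{-h\ba\cdot(\bb\cdot\nabla\bb)}_{T_1}
+\underbrace{s\,h\ba\cdot\nabla p}_{T_2}
\ \underbrace{-\,h\ba\cdot(\bb\cdot\nabla\ba+\ba\cdot\nabla\bb)}_{T_3}
\ \underbrace{-\,\tfrac12h\ba\cdot\nabla Q}_{T_4}.
\]

\emph{Symbols.} We write $[mX_1Y_2]$ for $\sum m(\bk_1,\bk_2)\hat X(\bk_1)\hat Y(\bk_2)e^{i(\bk_1+\bk_2)\cdot\bx}$. Let $z_j=|\bk_j|^2$, $h_j=h(\bk_j)$, $d=\bk_1\cdot\bk_2$, and
\[
A=\frac{h_1-h_2}{z_1-z_2},\qquad B=h_1-z_1A=h_2-z_2A .
\]
Because $h$ is radial, $A$ is smooth. It vanishes if both $z_j$ exceed $16$, and it equals $h_1/(z_1-z_2)$ for $z_2\ge32$. In that region, $k_{1i}k_{2j}A$ and $B-h_1-h_2$ have compact support in $\bk_1$ and are $O(|\bk_2|^{-1})$. Each $\bk_2$-derivative gains a further power.

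Their dyadic pieces $|\bk_2|\sim2^n$ therefore have kernels whose mass and first moment are $O(2^{-n})$. The same holds with the indices exchanged. Summing over $n$, the symbols $k_{1i}k_{2j}A$, $B$, $z_1A$ and $z_2A$ are Fourier transforms of measures with finite mass and first moment. They may thus appear in local cubic forms.

\emph{Sound and two vortical modes.} Integrating by parts,
\[
T_1\simeq b_ib_j\,\partial_i\partial_jh\phi=\dot\cC_1,\qquad
\cC_1=-b_ib_j\,\partial_i\partial_j\Delta^{-1}hp .
\]

\emph{Scattering by entropy.} In Fourier variables $\dot p_j=z_j\phi_j$ and $\ba_1\cdot\ba_2=-d\,\phi_1\phi_2$. Hence
\[
[dA\,p_1p_2+B\,\ba_1\cdot\ba_2]^{\displaystyle\cdot}
=[d\,(h_1\phi_1p_2+h_2p_1\phi_2)]=-2\,h\ba\cdot\nabla p .
\]
So $T_2=\dot\cC_2$, with $\cC_2=-\frac12s\,[dA\,p_1p_2+B\,\ba_1\cdot\ba_2]$.

\emph{Scattering by vorticity.} Moving the derivative off $\bb$ gives $T_3\simeq-\bb\cdot{\bf X}$, where
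\begin{align*}
{\bf X}&=(ha_j)\nabla a_j-a_j\nabla ha_j-(h\ba)\nabla\cdot\ba\\
&=\tfrac i2\big[\{(h_1-h_2)\,d\,(\bk_1-\bk_2)+h_1z_2\bk_1+h_2z_1\bk_2\}\,\phi_1\phi_2\big].
\end{align*}
The second line has been symmetrized in the indices $1,2$. Put
\begin{gather*}
m=\tfrac12B-dA,\qquad m'=\tfrac12A\{(z_1+z_2)d+z_1z_2\},\\
{\bf Y}=[m(p_1\ba_2+\ba_1p_2)],\qquad \Sigma=[mp_1p_2+m'\phi_1\phi_2].
\end{gather*}
The terms in $p_1p_2$ cancel in the sum
\[
\dot{\bf Y}+\nabla\Sigma=i\big[\{(mz_2+m')\bk_1+(mz_1+m')\bk_2\}\,\phi_1\phi_2\big].
\]
Now $mz_2+m'=\frac12\{h_1z_2+(h_1-h_2)d\}$, and likewise with the indices exchanged. The sum therefore equals ${\bf X}$. Moreover,
\[
m'\phi_1\phi_2=-\tfrac12A\{(z_1+z_2)\,\ba_1\cdot\ba_2+(\bk_1\cdot\ba_1)(\bk_2\cdot\ba_2)\},
\]
so $\bb\Sigma$ is a local cubic form and $\bb\cdot\nabla\Sigma=\nabla\cdot(\bb\Sigma)\simeq0$. Thus $T_3\simeq\dot\cC_3$, with $\cC_3=-\bb\cdot{\bf Y}$.

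\emph{Three sound waves.} Collinear waves resonate, but $Q$ vanishes for waves travelling in one direction. It is the Lagrangian density of nonlinear acoustics (\cite{Aanonsen}) and a null form in the sense of \cite{Klainerman}. Let $\Gamma$ now be the kernel of $h\Delta$, which is even and has zero mean. Let
\[
\Phi_\by=\delta_\by\phi=\int_0^1\by\cdot\ba(\bx+\vartheta\by)\,d\vartheta .
\]
Then $T_4\simeq\frac12Q\,h\Delta\phi=\frac12\int\Gamma\,\Phi_\by Q\,d\by$. Shifting $\bx$ by $-\by$ turns $\Phi_\by(\bx)Q(\bx+\by)$ into $-\Phi_{-\by}(\bx)Q(\bx)$. It changes $\psi$ by at most $|\by|\|\nabla\psi\|_4$ in $L^4$. Hence
\[
T_4\simeq-\tfrac14\int\Gamma\,\Phi_\by\,\delta_\by Q\,d\by .
\]
Let a superscript $+$ denote evaluation at $\bx+\by$. From $\dot\Phi_\by=-\delta_\by p$ and $\nabla\Phi_\by=\delta_\by\ba$,
\[
\big\{(p+p^+)\Phi_\by^2\big\}^{\displaystyle\cdot}=2\Phi_\by\,\delta_\by Q-\nabla\cdot\big\{(\ba+\ba^+)\Phi_\by^2\big\}.
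\]
So $T_4\simeq\dot\cC_4$, with $\cC_4=-\frac18\int\Gamma\,(p+p^+)\Phi_\by^2\,d\by$. The lemma holds with $\cC=\cC_1+\cC_2+\cC_3+\cC_4$.
\end{proof}

It remains to replace the dot by the true time derivative. When $D_t$ acts on a factor $W(\bx+\ell\by)$, the coefficients $\bu_L$ and $c$ are evaluated at $\bx$ instead of $\bx+\ell\by$. The difference is $O(\ell|\by|\|\nabla U_L\|_4)$ in $L^4$. By (\ref{eall}), (\ref{W}) and (\ref{lin}),
\begin{align*}
\|D_t\cC-c\,\dot\cC\|_1&\lesssim\|W\|_4^2\big(\|D_tW-c\mathcal LW\|_2+\ell\|\nabla U_L\|_4\|\nabla W\|_4\big)\\
&\lesssim\ve_3+L^{3\sigma_4-3/4}+\ell L^{2\sigma_4-3/4}\lambda^{\sigma_4-1}.
\end{align*}
The last two terms are at most $\ve_4$, because $\lambda\le\ell\le L$. Integration by parts gives
\[
|\langle(\psi/c)D_t\cC\rangle|\lesssim(1+\|\partial U_L\|_4)\|W\|_4^3\lesssim L^{3\sigma_4-3/4},
\]
and the right side of (\ref{nf}) has the same bound. Thus $\langle\psi f^2\ba\cdot\bN\rangle=O(\ve_3+\ve_4)$. Together with (\ref{cubic}), this proves (\ref{bulk}).

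\section{The contribution of shocks}\label{sec:shocks}

Amplitudes are not small at a shock, so a different cancellation is needed there. For a planar step, filtered pressure and velocity are affine functions of each other (\cite{ED}, Appendix A). We now give a version of this fact that tolerates curved fronts and the turbulence around them. Define
\be
I_f[P,\bu]=\tfrac12\big(fP\,\nabla\cdot f\bu-f\bu\cdot\nabla fP\big)
=fP\,\nabla\cdot f\bu-\tfrac12\nabla\cdot(fP\,f\bu).
\label{I}\ee
Commuting $\varphi$ with $f$ and integrating by parts gives
\be
\langle\varphi P\,f^2\nabla\cdot\bu\rangle=\langle\varphi I_f[P,\bu]\rangle+O(\ell^{\sigma_3}).
\label{sym}\ee

\begin{lemma}\label{lem:shock}
$\big\langle{\bf 1}_{\cS_{5L}}\,|I_f[P,\bu]|\big\rangle\lesssim\ve_5+\ve_6+\ell^\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel of $f$. Both $\Gamma$ and $\nabla\Gamma$ have zero mean, so
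\[
I_f=-\tfrac12\iint\Gamma(\by)\,\partial_i\Gamma(\by')\,
\big\{\delta_\by P\,\delta_{\by'}u_i-\delta_{\by'}P\,\delta_\by u_i\big\}\,d\by\,d\by'.
\]
The brace is twice the signed area of the triangle formed by the values of $(P,u_i)$ at $\bx$, $\bx+\by$ and $\bx+\by'$. It is therefore bounded by the product of the increments along \emph{any two} sides. Let $r=\ell+|\by|+|\by'|$. We average the magnitude of the brace over $\cS_{5L}$ in three cases.
\begin{itemize}
\item At least two sides are uncut. H\"older's inequality with (\ref{sf}) and (\ref{area}) gives $O(r^{2\sigma_4}L^{1/2})$.
\item Exactly one side is uncut. Then $\bx\in\cS_r$. Using that side, and a constant bound for another, gives $O(r^{\sigma_4}r^{3/4})$.
\item All sides are cut. Then (\ref{junction}) gives $O(r^\beta)$.
\end{itemize}
Integration against the kernels replaces $r$ by $\ell$ and supplies a factor $1/\ell$.
\end{proof}

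\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f^\sharp(\xi)=f(\xi)/\hat M(\lambda\xi/\ell)$. For small $\ell$ this is again a real radial multiplier on the same annulus, with uniformly bounded derivatives. It satisfies $f^\sharp(M_\lambda*V)=fV$.

At a point outside $\cS_{5L}$, $\chi=1$ on the surrounding ball of radius $L$. The tail of the kernel beyond that ball is negligible, and so is $f^\sharp V_L$. Up to negligible terms, therefore,
\[
f^\sharp(\chi V')=fV+f^\sharp(V_\lambda-M_\lambda*V)\qquad\text{outside }\cS_{5L},
\]
and the same holds for the gradients. The Taylor expansion used for $\tau_r$ gives $\|V_\lambda-M_\lambda*V\|_{3/2}\lesssim\lambda^{2\sigma_3}$. Outside $\cS_{5L}$, then, $I_f[P,\bu]$ and $I_{f^\sharp}[q,\bw]$ differ by $O(\ve_2)$ in $L^1$.

Inside $\cS_{5L}$, the first is controlled by Lemma \ref{lem:shock}. The second is $O(\ve_5)$ in $L^1$, by (\ref{incr}) and H\"older's inequality. Hence
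\[
\langle\varphi I_f[P,\bu]\rangle=\langle\varphi I_{f^\sharp}[q,\bw]\rangle+O(\ell^\alpha).
\]
The right side is $O(\ell^\alpha)$, by (\ref{I}) and by (\ref{bulk}) applied to $f^\sharp$. With (\ref{sym}), this proves (\ref{main}).
\end{proof}

The same lemma describes a flow that consists of shocks alone. Suppose that uncut increments are pointwise $O(r)$ and that (\ref{junction}) holds with $r^2$. All three cases then give $O(r^2)$ over the whole box, so the band-averaged cospectrum is $O(K^{-2})$. The exponents $1.88$ and $1.61$ measured in \cite{ALL} lie between this value and our general bound.

\section{Conclusions \& Discussion}\label{sec:end}

We have shown that the faster than $k^{-1}$ decay of the pressure dilatation cospectrum follows from the equations of motion, given structure function bounds and mild conditions on the fronts. No separate decorrelation hypothesis is needed. The result holds for single realizations, without homogeneity, isotropy or stationarity. It yields a constant kinetic energy flux, with a power-law error, down to scales of order $Re^{-9/14}$.

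The result has limits. Like other Onsager-type theorems, it takes the regularity of the flow as given. The bounds are required of density as well as velocity, and a very intermittent density or entropy field may violate them. The constants depend on the density contrast, so in highly supersonic flow the estimate may become useful only at very small scales. We control band and time averages, and make no claim about single shells or instants. Finally, the plateau $\theta_\varphi$ need not equal the unfiltered $-\langle\varphi P\nabla\cdot\bu\rangle$. The difference corresponds to the pressure-work defect of \cite{ED}, which Theorem \ref{th:cascade} confines to scales below $\ell_\mu^{6/7}$.

Several questions remain. We do not claim that $13/12$ is optimal; what is the best exponent under Kolmogorov scaling? Can the H\"older threshold $4/13$ be lowered to $1/4$, where the quartic terms cease to be small? Does a similar cancellation hold in magnetohydrodynamics, where fast, slow and Alfv\'en waves allow many more resonances? The last question bears most directly on the interstellar medium.

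\begin{thebibliography}{99}\small
\bibitem{Armstrong} J. W. Armstrong, B. J. Rickett and S. R. Spangler, Astrophys. J. 443, 209 (1995).
\bibitem{Aluie11} H. Aluie, Phys. Rev. Lett. 106, 174502 (2011).
\bibitem{ALL} H. Aluie, S. Li and H. Li, The conservative cascade of kinetic energy in compressible turbulence, arXiv:1107.5771 (2011); revised in Astrophys. J. Lett. 751, L29 (2012).
\bibitem{Wang13} J. Wang et al., Phys. Rev. Lett. 110, 214505 (2013).
\bibitem{Wang18} J. Wang, M. Wan, S. Chen and S. Chen, J. Fluid Mech. 841, 581 (2018).
\bibitem{Tiwari} H. Tiwari, D. Singh, M. K. Verma and R. Ranjan, arXiv:2604.26290 (2026).
\bibitem{DE} T. D. Drivas and G. L. Eyink, Commun. Math. Phys. 359, 733 (2018).
\bibitem{ED} G. L. Eyink and T. D. Drivas, Phys. Rev. X 8, 011022 (2018).
\bibitem{FGSW} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda and E. Wiedemann, Arch. Ration. Mech. Anal. 223, 1375 (2017).
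\bibitem{Inversi} M. Inversi, Dissipative structures in compressible inviscid fluids, arXiv:2605.07691 (2026).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. 165, 207 (1994).
\bibitem{Eyink05} G. L. Eyink, Physica D 207, 91 (2005).
\bibitem{Chu} B.-T. Chu and L. S. G. Kov\'asznay, J. Fluid Mech. 3, 494 (1958).
\bibitem{Shatah} J. Shatah, Commun. Pure Appl. Math. 38, 685 (1985).
\bibitem{Schochet} S. Schochet, J. Differential Equations 114, 476 (1994).
\bibitem{SL} Z.-S. She and E. L\'ev\^eque, Phys. Rev. Lett. 72, 336 (1994).
\bibitem{MaoQu} S. Mao and P. Qu, An Onsager-type theorem for the compressible Euler equations, arXiv:2610.41499 (2026).
\bibitem{Aluie13} H. Aluie, Physica D 247, 54 (2013).
\bibitem{Aanonsen} S. I. Aanonsen, T. Barkve, J. Naze Tj{\o}tta and S. Tj{\o}tta, J. Acoust. Soc. Am. 75, 749 (1984).
\bibitem{Klainerman} S. Klainerman, Lectures in Appl. Math. 23, 293 (1986).
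\end{thebibliography}

\end{document}
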